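# Rank bounds for sparse log-linear models: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johndrow, Bhattacharya and Dunson bounded the nonnegative PARAFAC rank of a weakly hierarchical log-linear model in terms of its nonzero interactions. We give a three-paragraph proof of their bounds. On each set of their partition of the table, the log-probability is a sum of functions of one variable, so exponentiating it produces the arms of the decomposition. No marginal or conditional probability has to be computed. A separate elementary argument shows that the sharper bound is attained for every number of variables and levels, and that it is attained by sparse models as well as saturated ones.

## 1. Introduction

A large contingency table can be described economically by a log-linear model with few interactions [1], or by a latent class model with few classes [3]. The second description is a nonnegative PARAFAC decomposition of the table of probabilities [7]. Johndrow, Bhattacharya and Dunson [4] connected the two: if a small collection of levels meets every nonzero interaction, then few classes suffice. Our subject is their main result, Theorem 3.2 of [4]. Numbering and comparisons refer to the arXiv version of that paper.

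Let $V=\{1,\dots,p\}$ index $p\ge2$ categorical variables, and let $\mathcal I_j=\{1,\dots,d_j\}$, with $d_j\ge2$, be the levels of variable $j$. A cell is an element $\boldsymbol i=(i_1,\dots,i_p)$ of $\mathcal I_V=\mathcal I_1\times\dots\times\mathcal I_p$, and $\boldsymbol i_E$ is its restriction to $E\subset V$. The cell probabilities form a tensor $\pi=(\pi_{\boldsymbol i})$.

The proof in [4] partitions $\mathcal I_V$ into product sets and checks conditional independence on each set from the definition. It computes the conditional marginals, multiplies them, and matches the terms of two multiple sums. The latent variable description of rank from [7] then gives the bound. A companion result, Theorem 3.1 of [4], has its own recursive proof using Hadamard products. We know of no other proof of these results.

We keep three ingredients of [4]: the partition, the observation that certain interactions vanish on its sets, and the merging of sets along a line. The simplification is that the arms of a nonnegative decomposition need not be normalized, so they can be read directly from the log-linear expansion. This is the idea behind the classical factorization criterion for independence [6]. It removes the conditional marginals, the matching of sums, the latent variable and the recursion. Related ideas appear in the mixture decompositions of Montúfar [8] and in work on context-specific independence [2].

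The theorem also calls its second bound tight, meaning that it cannot be improved throughout the class of weakly hierarchical models. In [4] this is supported by an example with two variables. We prove it for every $p$, using sets of cells at mutual Hamming distance at least two. Such sets were used for unrestricted tensors by Montúfar [8] and by Sumi, Miyazaki and Sakata [9], and are a form of the fooling sets of communication complexity [5]. The additional step here is to realize them within sparse weakly hierarchical models.

Section 2 fixes definitions. Section 3 states the theorem and illustrates it, Section 4 deduces the companion bound, and Section 5 concludes. The theorem is proved in the Appendix, without appeal to any cited result.

## 2. Notation and background

### 2.1. Log-linear models

A log-linear model writes a positive probability tensor as

$$
\log\pi_{\boldsymbol i}=\sum_{E\subset V}\theta_E(\boldsymbol i_E). \tag{1}
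$$

We use the corner parametrization, in which $\theta_E(\boldsymbol i_E)=0$ if $i_j=1$ for some $j\in E$. An *interaction* is a term with $|E|\ge2$.

**Definition 2.1** ([4]). The model is *weakly hierarchical* if, for every cell $\boldsymbol i$ and all $E\subset F\subset V$, $\theta_E(\boldsymbol i_E)=0$ implies $\theta_F(\boldsymbol i_F)=0$.

**Definition 2.2.** A collection $H=(H_1,\dots,H_p)$ of sets $H_j\subset\mathcal I_j$ is a *cover* if every nonzero interaction $\theta_E(\boldsymbol i_E)$ has $i_j\in H_j$ for some $j\in E$. As in [4], the set of covers is denoted by $\mathscr H$.

### 2.2. Tensor factorizations

A *product tensor* is an outer product $\bigotimes_j\lambda^{(j)}$ of nonnegative vectors, called its arms. Its entry at $\boldsymbol i$ is $\prod_j\lambda^{(j)}(i_j)$. The nonnegative PARAFAC rank $\operatorname{rnk}^+_P(\pi)$ is the least number of product tensors with sum $\pi$.

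Given $H$, write $h_j=|H_j|$. The *blocks* of variable $j$ are the singletons $\{c\}$ with $c\in H_j$, together with the *pooled block* $\bar H_j=\mathcal I_j\setminus H_j$. We count the pooled block even if it is empty, so there are always $h_j+1$ blocks. A *box* is a product $A=A_1\times\dots\times A_p$ in which each $A_j$ is a block of variable $j$. Every cell lies in exactly one box.

## 3. Main result: Tensor rank of weakly hierarchical models

For $l\in V$, put $W_l=\{j\ne l:h_j=d_j-1\}$ and define

$$
N(H)=\prod_{j\in V}(h_j+1),\qquad
N_l(H)=N(H)-\prod_{j\in W_l}(h_j+1)\prod_{j\in V\setminus W_l}h_j .
$$

**Theorem 3.1.** *If $\pi$ is the probability tensor of a weakly hierarchical log-linear model, then*

$$
\operatorname{rnk}^+_P(\pi)\le\min_{H\in\mathscr H}N(H), \tag{2}
$$

*and moreover*

$$
\operatorname{rnk}^+_P(\pi)\le\min_{H\in\mathscr H}\ \min_{l\in V}N_l(H). \tag{3}
$$

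*The bound (3) is tight. Specifically, let $d_j=d$ for all $j$, and let $h_1,\dots,h_p$ be nonnegative integers satisfying either*

*(a) $h_j=d-1$ for all $j$, or*

*(b) $1\le\max_j h_j\le(d-1)/2$.*

*Then there is a weakly hierarchical model, with a cover of these sizes and with every variable in a nonzero interaction, for which (3) is an equality. Its rank is $d^{p-1}$ in case (a) and $\prod_j(h_j+1)-\prod_jh_j$ in case (b).*

**Remark 3.1.** Bounds (2) and (3) are (12) and (13) of [4]. The assumption made there that every variable takes part in an interaction is not needed, and the $d_j$ may differ. Case (b) with some $h_j=0$ shows that (2) is also attained.

The following example contains the whole argument for the upper bounds.

**Example 3.2.** Let $p=3$ and $d\ge3$, and suppose that $H=(\{3\},\{3\},\{3\})$ is a cover of a weakly hierarchical model. On the box $\{3\}\times\bar H_2\times\bar H_3$ the term $\theta_{\{2,3\}}$ vanishes, and hence so does $\theta_{\{1,2,3\}}$. For $b,c\ne3$ this leaves

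$$
\pi_{3bc}=e^{\theta_\emptyset+\theta_{\{1\}}(3)}\cdot
e^{\theta_{\{2\}}(b)+\theta_{\{1,2\}}(3,b)}\cdot
e^{\theta_{\{3\}}(c)+\theta_{\{1,3\}}(3,c)},
$$

which displays the three arms. The other seven boxes behave in the same way. The two boxes contained in the line $\{3\}\times\{3\}\times\mathcal I_3$ need only one product tensor between them, so the rank is at most seven. By case (b), rank seven occurs.

**Remark 3.2.** Tightness does not mean that (3) is an equality for every model. Take $p=2$, $d\ge3$, nonzero main effects, and $\theta_{\{1,2\}}(b,c)=1$ for all $b,c\ge2$. Rows $2,\dots,d$ of $\pi$ are proportional, so the rank is at most two. But every cover of this model also covers the model in case (a), so the right side of (3) is at least $d$.

## 4. Additional rank results

The companion bound, Theorem 3.1 of [4], follows by choosing a particular cover.

**Corollary 4.1.** *Let the model be weakly hierarchical. For a permutation $\sigma$ of $V$, let $B_{\sigma(j)}$ be the set of levels of variable $\sigma(j)$ that occur in a nonzero two-way interaction with one of $\sigma(j+1),\dots,\sigma(p)$. Then*

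$$
\operatorname{rnk}^+_P(\pi)\le\min_\sigma\prod_{j=1}^{p-1}\big(|B_{\sigma(j)}|+1\big).
$$

*Proof.* Fix $\sigma$, and note that $B_{\sigma(p)}=\emptyset$. Given a nonzero interaction $\theta_E(\boldsymbol i_E)$, let $j$ and $k$ be the first and second members of $E$ in the order $\sigma$. Weak hierarchy gives $\theta_{\{j,k\}}(i_j,i_k)\ne0$, so $i_j\in B_j$. Thus $(B_1,\dots,B_p)$ is a cover, and (2) applies. ∎

## 5. Conclusion

The PARAFAC rank bounds in Theorems 3.1 and 3.2 of [4] follow from the additivity of $\log\pi$ on boxes. Weak hierarchy is used only to ensure that no nonzero interaction contains two levels outside $H$. The bounds $N(H)$ and $N_l(H)$ therefore hold for any log-linear model and any $H$ with that property.

## Appendix A. Proofs and auxiliary results

### Proof of (2) in Theorem 3.1

Fix a cover $H$ and a nonempty box $A$, and let $J$ be the set of variables whose block in $A$ is the pooled one. Let $\boldsymbol i$ range over $A$. If $E$ contains two distinct members $j,k$ of $J$, then $\theta_{\{j,k\}}(i_j,i_k)=0$ because $H$ is a cover, and so $\theta_E(\boldsymbol i_E)=0$ by weak hierarchy. The coordinates outside $J$ are constant on $A$, so each remaining term of (1) depends on at most one coordinate.

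Collecting terms gives $\log\pi_{\boldsymbol i}=\sum_jf_j(i_j)$ on $A$, for some functions $f_j:A_j\to\mathbb R$. Let $\lambda_A^{(j)}$ equal $e^{f_j}$ on $A_j$ and zero elsewhere. Then $\bigotimes_j\lambda_A^{(j)}$ equals $\pi$ on $A$ and vanishes off $A$. Giving zero arms to empty boxes, we obtain

$$
\pi=\sum_A\ \bigotimes_{j=1}^p\lambda_A^{(j)}, \tag{4}
$$

a sum of $N(H)$ product tensors. ∎

### Proof of (3) in Theorem 3.1

Fix also $l\in V$, and choose a one-element block for every $j\ne l$. The $h_l+1$ terms of (4) that use these blocks are supported on a single line in direction $l$. Their sum is therefore one product tensor, whose arms for $j\ne l$ are standard basis vectors. This saves $h_l$ terms, and different choices involve disjoint groups of terms. A variable $j\ne l$ has $h_j+1$ one-element blocks if $j\in W_l$, and $h_j$ otherwise. The total saving is thus

$$
h_l\prod_{j\in W_l}(h_j+1)\prod_{j\notin W_l\cup\{l\}}h_j=N(H)-N_l(H).\qquad∎
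$$

### An auxiliary result for tightness

Both upper bounds are now proved, and what follows is used only for tightness. Call a nonempty set $K$ of cells *separated* if any two of its cells differ in at least two coordinates.

**Lemma A.1.** *Suppose that the sets $H_j\subset\mathcal I_j\setminus\{1\}$ are not all empty, and that $K$ is a separated set with at most one cell in each box. Then some weakly hierarchical model has cover $H$, has every variable in a nonzero interaction, and has rank at least $|K|$.*

*Proof.* Call the indicator $\mathbf 1(\boldsymbol i_E=\boldsymbol c_E)$ *admissible* if $E\ne\emptyset$, no $c_j$ equals $1$, and $c_j\notin H_j$ for at most one $j\in E$. Let $L$ be the linear span of the constants and the admissible indicators.

For any box $A$, variable $j$ and function $g$ on $\mathcal I_j$, the function

$$
g(i_j)\mathbf 1_A(\boldsymbol i)=\big[g(i_j)\mathbf 1_{A_j}(i_j)\big]\prod_{k\ne j}\mathbf 1_{A_k}(i_k)
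$$

belongs to $L$. Indeed, the bracket is a linear combination of $1$ and the $\mathbf 1(i_j=c)$ with $c\ge2$. Each other factor is a linear combination of $1$ and the $\mathbf 1(i_k=c)$ with $c\in H_k$. Multiplying out gives only constants and admissible indicators.

Let $f(\boldsymbol i)$ be the number of coordinates in which $\boldsymbol i$ differs from the cell of $K$ in its box, with $f(\boldsymbol i)=1$ if there is no such cell. By the preceding paragraph, $f\in L$. Also $f=0$ on $K$ and $f\ge1$ off $K$. Let $u$ be the sum of all admissible indicators, and define entrywise

$$
M=e^{u-tf},\qquad \pi=M\Big/\sum_{\boldsymbol i}M_{\boldsymbol i}.
$$

Then $M\ge1$ on $K$. Choose $t$ so large that $M<1/|K|$ off $K$ and every admissible indicator has a nonzero coefficient in $u-tf$.

The nonzero corner parameters of $\pi$ are exactly these coefficients and $\theta_\emptyset=\log\pi_{1\dots1}<0$. Admissibility passes to nonempty subsets of $E$, so the model is weakly hierarchical. An admissible interaction has a level in $H$, so $H$ is a cover. If $c\in H_k$, then $\theta_{\{j,k\}}(2,c)\ne0$ for every $j\ne k$, so every variable is in a nonzero interaction.

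Suppose that $M$ is a sum of fewer than $|K|$ product tensors. At each cell of $K$ some summand exceeds $1/|K|$, so one summand $R$ does so at two distinct cells $\boldsymbol x,\boldsymbol x'\in K$. Exchange a coordinate in which these cells differ. The resulting cells $\boldsymbol w,\boldsymbol w'$ each differ from a cell of $K$ in exactly one coordinate, so they lie outside $K$. Since $R$ is a product tensor and $0\le R\le M$,

$$
|K|^{-2}<R_{\boldsymbol x}R_{\boldsymbol x'}=R_{\boldsymbol w}R_{\boldsymbol w'}<|K|^{-2},
$$

a contradiction. ∎

### Proof of tightness in Theorem 3.1

It suffices to find $H$ of the given sizes and $K$ as in Lemma A.1 with $|K|=N_1(H)$. The lemma and (3) then give

$$
|K|\le\operatorname{rnk}^+_P(\pi)\le\min_{H'\in\mathscr H}\min_{l\in V}N_l(H')\le N_1(H)=|K|.
$$

*Case (a).* Take $H_j=\{2,\dots,d\}$, so that every box is a single cell. As in [9], let $K$ consist of the cells whose coordinates sum to $0$ modulo $d$. This set is separated, and $|K|=d^{p-1}=d^p-d^{p-1}(d-1)=N_1(H)$.

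*Case (b).* Put $q=1+\max_jh_j$ and $H_j=\{q+1,\dots,q+h_j\}$. The hypothesis gives $H_j\subset\{2,\dots,d\}$ and $W_1=\emptyset$. Consider the vectors $a\in\prod_j\{0,\dots,h_j\}$ with at least one zero entry. For each, let $s(a)\in\{1,\dots,q\}$ be congruent to $\sum_ja_j$ modulo $q$, and define a cell $\boldsymbol x(a)$ by

$$
x_j(a)=\begin{cases}q+a_j,&a_j>0,\\ s(a),&a_j=0.\end{cases}
$$

Let $K$ be the set of these cells. The block containing $x_j(a)$ determines $a_j$. Hence the cells lie in distinct boxes, and $|K|=\prod_j(h_j+1)-\prod_jh_j=N_1(H)$.

For the same reason, $\boldsymbol x(a)$ and $\boldsymbol x(a')$ differ in every coordinate where $a$ and $a'$ do. It remains to consider $a$ and $a'$ that differ in a single coordinate $j$. Since $0<|a_j-a'_j|<q$, we have $s(a)\ne s(a')$. One of $a_j,a'_j$ is nonzero, so that vector has a zero entry at some $k\ne j$, and then $a_k=a'_k=0$. The two cells therefore differ at both $j$ and $k$, and $K$ is separated. ∎
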